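\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hb}{\overline{\mathbb{H}}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\jx}{\langle\xi\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\title[Co-dimension one stable blowup]{A short proof of co-dimension one stable
blowup for the cubic wave equation in seven dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glogi\'c and Sch\"orkhuber found an explicit self-similar solution of the focusing
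cubic wave equation and proved that in seven dimensions it is stable, without symmetry
assumptions, up to one unstable direction. We give a short proof of their theorem. The
spectral problem is solved by hand: after division by the unstable mode, the products of
consecutive Taylor coefficients of an eigenfunction are trapped in a sector, and this
forces the series to terminate. The same argument excludes Jordan blocks. A single
contraction then produces the solution together with all of its parameters.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of the focusing cubic wave equation
\begin{equation}\label{Eq:NLW}
(\partial_t^2-\Delta_x)u(t,x)=u(t,x)^3,\qquad x\in\R^7,
\end{equation}
with data $u[0]$, where $u[t]:=(u(t,\cdot),\partial_tu(t,\cdot))$. The critical Sobolev
exponent is $\frac52$, so the equation is energy supercritical. Glogi\'c and
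Sch\"orkhuber \cite{GS} discovered the self-similar solution
\[
u^*(t,x)=\frac{4t}{t^2+|x|^2}
\]
and showed that, apart from symmetries, the blowup it describes has exactly one unstable
direction. Our purpose is to prove this by a simpler argument, in which every
computation can be done by hand.

\subsection{The main result}
For $a,\xi\in\R^7$ put
\[
\gamma(\xi,a):=\prod_{i=1}^7\cosh a^i-\sum_{j=1}^7\xi^j\sinh a^j\prod_{i>j}\cosh a^i,
\qquad
\psi_a^*(\xi):=\frac{4\gamma(\xi,a)}{2\gamma(\xi,a)^2+|\xi|^2-1}.
\]
Note that $\gamma(\xi,a)=1-a\cdot\xi+O(|a|^2)$, so $\psi_a^*(\xi)$ is smooth in $(\xi,a)$
for $|\xi|\le1$ and small $a$. Time reflection, translations and Lorentz boosts turn
$u^*$ into the solutions
\[
u^*_{T,x_0,a}(t,x)=\frac1{T-t}\,\psi_a^*\Big(\frac{x-x_0}{T-t}\Big),
\]
which we study in the backward light cone
$\mc C_{T,x_0}:=\{(t,x):0\le t<T,\ |x-x_0|\le T-t\}$. Let $\mc Y$ be the space of
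real-valued pairs in $H^4\times H^3(\B^7_2)$, and let $\mb h=(h_1,h_2)$ with
\[
h_1(x)=\frac1{(1+|x|^2)^2},\qquad h_2(x)=\frac4{(1+|x|^2)^3}.
\]

\begin{theorem}[Glogi\'c--Sch\"orkhuber]\label{Th:Main}
There are $\omega,\delta,c>0$ and a Lipschitz map
\[
\{\mb v\in\mc Y:\|\mb v\|_{\mc Y}\le\delta/c\}\to
[1-\delta,1+\delta]\times\overline{\B^7_\delta}\times\overline{\B^7_\delta}
\times[-\delta,\delta],\qquad \mb v\mapsto(T,x_0,a,\alpha),
\]
such that Eq.~\eqref{Eq:NLW} has a unique solution $u$ in $\mc C_{T,x_0}$ with
\begin{equation}\label{Eq:Data}
u[0]=u^*_{1,0,0}[0]+\mb v+\alpha\mb h .
\end{equation}
This solution blows up at $(T,x_0)$, and for $k=1,2,3$ and $0\le t<T$,
\begin{equation}\label{Eq:Conv}
(T-t)^{k-\frac52}\,\big\|u[t]-u^*_{T,x_0,a}[t]\big\|_{\dot H^k\times\dot H^{k-1}
(\B^7_{T-t}(x_0))}\lesssim(T-t)^\omega .
\end{equation}
\end{theorem}

We add two comments.

\smallskip
\noindent{\it 1. Relation to the original statement.} Theorem 1.1 of \cite{GS} is stated
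for smooth $\mb v$ and with the bound $|a|\le c\delta/\omega$. Our constants satisfy
$\omega\le1\le c$, so it is contained in Theorem \ref{Th:Main}. The notion of solution is
the one used in \cite{GS}, and we recall it below.

\smallskip
\noindent{\it 2. What is quoted.} Besides Sobolev embeddings and basic facts on the free
wave equation and on semigroups, we use two textbook theorems from semigroup theory and
the method of Frobenius. These are stated in Appendix \ref{App}. No lemma from \cite{GS}
or from other work on blowup is needed.

\subsection{Formulation in similarity coordinates}\label{Sec:Sim}
Given $T$ and $x_0$, we parametrize $\mc C_{T,x_0}$ by $t=T-Te^{-\tau}$ and
$x=x_0+(T-t)\xi$, where $\tau\ge0$ and $|\xi|\le1$, and set
\[
\Psi(\tau)(\xi):=\big((T-t)u(t,x),\,(T-t)^2\partial_tu(t,x)\big).
\]
With $\Theta:=\xi\cdot\nabla$, Eq.~\eqref{Eq:NLW} becomes
\begin{equation}\label{Eq:Sim}
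\partial_\tau\Psi=\mb L\Psi+\mb N(\Psi),\qquad \Psi(0)=\mc R_{T,x_0}u[0],
\end{equation}
where $\mc R_{T,x_0}\mb f:=\big(Tf_1(T\cdot+x_0),\,T^2f_2(T\cdot+x_0)\big)$ and
\begin{equation}\label{Eq:L}
\mb L\mb u=\begin{pmatrix}u_2-(\Theta+1)u_1\\ \Delta u_1-(\Theta+2)u_2\end{pmatrix},
\qquad \mb N(\mb u)=\begin{pmatrix}0\\u_1^3\end{pmatrix}.
\end{equation}
We work in $\mc H:=H^3\times H^2(\B^7)$, with norm $\|\cdot\|$. The operator $\mb L$ is
understood as the closure in $\mc H$ of the expression \eqref{Eq:L} on
$C^\infty(\overline{\B^7})^2$, see Proposition \ref{Prop:Free}. We call $u$ a solution in
$\mc C_{T,x_0}$ if $\Psi$ belongs to $C^1([0,\infty),\mc H)$, takes values in
$\mc D(\mb L)$ and satisfies Eq.~\eqref{Eq:Sim}. The function $u^*_{T,x_0,a}$ corresponds
to the static solution
\[
\Psi_a^*:=\big(\psi_a^*,\,(\Theta+1)\psi_a^*\big),
\]
and $u^*_{1,0,0}[0]=\Psi_0^*$.

\subsection{Discussion of related results}
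We know of no proof of Theorem \ref{Th:Main} other than the original one, which builds on
the framework of Donninger and Sch\"orkhuber \cite{DS}. An analogue for the quadratic
equation is proved in \cite{CGS}. From \cite{GS} we take the formulation above, the
explicit eigenfunctions, the reduction to ODEs by spherical harmonics and Frobenius
theory, and the product estimate \eqref{Eq:Tri}.

The central difficulty is to find all eigenvalues of the linearized operator in the closed
right half-plane. Bizo\'n \cite{Biz} studied the corresponding question for wave maps
through the three-term recurrence for the Taylor coefficients of an eigenfunction. The
rigorous tool has been the quasi-solution method of Costin, Donninger, Glogi\'c and Huang
\cite{CDGH,CDG}, see the survey \cite{Don24} and, for a recent application, \cite{DM2}.
One designs an approximate solution of the recurrence and bounds the error through sign
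conditions on large polynomials. The proof in \cite{GS} uses three such approximations,
two supersymmetric transformations, and four further ODE arguments to exclude Jordan
blocks. We replace all of these by one positivity argument, which is the main new
ingredient of this paper. It is in the spirit of Van Vleck's theorem on continued
fractions with elements in a sector \cite{VV}, and it is combined with Darboux's method
for coefficient asymptotics, see \cite[Chapter VI]{FS}.

The functional analytic part of such proofs has been simplified since \cite{GS}, and we
benefit from this. The use of compactness at the level of the semigroup, in place of
resolvent bounds, appears in Glogi\'c \cite[Appendix B]{Glo22}. Describing the free flow
in similarity coordinates by rescaling ordinary free waves is also a known device, see
e.g.\ \cite{Don17,Glo25}. Ostermann \cite{Ost} showed that modulation of the Lorentz
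parameter is unnecessary: one can keep $a$ constant and select it together with $T$ in the
Lyapunov--Perron method. His scheme, like that of \cite{DM1}, still needs the spectral
theory of the linearization at $\Psi_a^*$ uniformly in $a$, and it determines the
parameters in a second step by Brouwer's theorem. See \cite{Liu} for another treatment of
$a\neq0$. Here we linearize at $a=0$ only, and we find the parameters and the solution by
the same contraction. Their Lipschitz dependence on the data is then automatic, and the
invariant manifolds constructed along the way in \cite{GS} are not needed.

\subsection{Overview of the paper}
Section \ref{Sec:Pert} sets up the equation for the perturbation. In Section
\ref{Sec:Semi} we show that the linearized flow decays on the complement of a
finite-dimensional space $\mc U$. Section \ref{Sec:ODE} contains the positivity argument,
and Section \ref{Sec:Spec} deduces from it that $\dim\mc U=16$. This is the number of
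parameters $(T,x_0,a,\alpha)$, and in Section \ref{Sec:Nonlin} we use them to cancel the
component of the solution in $\mc U$.

\subsection{Notation and conventions}
The open ball in $\R^7$ with center $x_0$ and radius $r$ is $\B^7_r(x_0)$. We omit $x_0$
if it is $0$ and $r$ if it is $1$. We write $\jx^2=1+|\xi|^2$, $\N=\{1,2,\dots\}$,
$\N_0=\N\cup\{0\}$ and $\Hb=\{\la\in\C:\Re\la\ge0\}$. The seminorm $\|\cdot\|_{\dot H^k}$
is the $L^2$ norm of the derivatives of order $k$. Functions are complex-valued in
Sections \ref{Sec:Semi}--\ref{Sec:Spec} and in the appendix, and real-valued elsewhere.
Implicit constants never depend on $\delta$.

\section{Evolution equation for the perturbation}\label{Sec:Pert}

We collect the parameters in $p:=(T-1,x_0,a,\alpha)\in\R^{16}$ and write
$\Psi(\tau)=\Psi_a^*+\Phi(\tau)$, with $a$ independent of $\tau$. Let
\[
V:=3(\psi_0^*)^2=48\jx^{-4},\qquad \mb L'\mb u:=(0,Vu_1),\qquad \mb L_0:=\mb L+\mb L'.
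\]
For the data \eqref{Eq:Data}, Eq.~\eqref{Eq:Sim} is equivalent to
\begin{equation}\label{Eq:Phi}
\partial_\tau\Phi=\mb L_0\Phi+\mb G_a(\Phi),\qquad\Phi(0)=\mb U(\mb v,p),
\end{equation}
where
\begin{align*}
\mb G_a(\mb u)&:=\big(0,\ 3(\psi_a^*-\psi_0^*)(\psi_a^*+\psi_0^*)u_1
+3\psi_a^*u_1^2+u_1^3\big),\\
\mb U(\mb v,p)&:=\mc R_{T,x_0}(\Psi_0^*+\mb v+\alpha\mb h)-\Psi_a^* .
\end{align*}
The first term of $\mb G_a(\mb u)$ is linear in $\mb u$. It is, however, quadratically
small in the pair $(a,\mb u)$, and this is all that the contraction argument requires.

\section{Semigroup theory}\label{Sec:Semi}

\subsection{The free evolution}

\begin{proposition}\label{Prop:Free}
The expression \eqref{Eq:L} on $C^\infty(\overline{\B^7})^2$ is closable in $\mc H$. Its
closure $\mb L$ generates a strongly continuous semigroup with
$\|\mb S(\tau)\|\lesssim e^{-\tau/2}$. The domain $\mc D(\mb L)$ contains
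$H^4\times H^3(\B^7)$, and $\mb L$ is given by \eqref{Eq:L} on all of $\mc D(\mb L)$.
\end{proposition}

\begin{proof}
Extend $\mb f\in\mc H$ to an element of $H^3\times H^2(\R^7)$ of comparable norm, and let
$u$ be the free wave with these data. Then
$\|u[t]\|_{H^3\times H^2(\R^7)}\lesssim\|\mb f\|$ for $0\le t\le1$. Define
\[
\mb S(\tau)\mb f:=\big(r\,u(1-r,r\,\cdot),\ r^2\,(\partial_tu)(1-r,r\,\cdot)\big)
\big|_{\B^7},\qquad r=e^{-\tau}.
\]
By finite speed of propagation this does not depend on the extension. It is continuous in
$\tau$. The semigroup law holds because $(t,x)\mapsto r\,u(1-r+rt,rx)$ is a free wave whose
data extend $\mb S(\tau)\mb f$.

For $0\le i\le3$, H\"older's inequality and the embedding
$H^i(\R^7)\subset L^{14/(7-2i)}(\R^7)$ give $\|g\|_{L^2(\B^7_r)}\lesssim r^i\|g\|_{H^i(\R^7)}$.
Hence, for $|\beta|\le m\le3$,
\[
\|\partial^\beta[g(r\,\cdot)]\|_{L^2(\B^7)}
=r^{|\beta|-\frac72}\|\partial^\beta g\|_{L^2(\B^7_r)}
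\lesssim r^{m-\frac72}\|g\|_{H^m(\R^7)} .
\]
Taking $m=3$ for the first component and $m=2$ for the second, we get
$\|\mb S(\tau)\mb f\|\lesssim r^{1/2}\|\mb f\|$.

By the chain rule, $\mb S(\tau)\mb f$ is differentiable at $\tau=0$ in
$H^2\times H^1(\B^7)$, with derivative given by the expression $\mb L\mb f$ in
\eqref{Eq:L}. So the generator acts by this expression. If $\mb f\in H^4\times H^3(\B^7)$,
we may choose an extension of the same regularity, and then the derivative exists in
$\mc H$. Finally, $C^\infty(\overline{\B^7})^2$ is a dense, invariant subspace contained in
the domain, and therefore a core \cite[Proposition II.1.7]{EN}.
\end{proof}

\subsection{The linearized evolution}
The operator $\mb L'$ is compact on $\mc H$, since $H^3(\B^7)$ embeds compactly in
$H^2(\B^7)$. Proposition \ref{Prop:Free} and Theorem \ref{Th:QC} thus give the following.

\begin{corollary}\label{Cor:Split}
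The operator $\mb L_0$, with domain $\mc D(\mb L)$, generates a strongly continuous
semigroup $\mb S_0(\tau)$. The sum $\mc U$ of its generalized eigenspaces for eigenvalues
in $\Hb$ is finite-dimensional. There are a bounded projection $\mb P$ onto $\mc U$ that
commutes with $\mb S_0(\tau)$, and an $\omega\in(0,1]$, such that
\begin{equation}\label{Eq:Decay}
\|\mb S_0(\tau)(1-\mb P)\|\lesssim e^{-2\omega\tau},\qquad\tau\ge0 .
\end{equation}
\end{corollary}

\section{ODE analysis}\label{Sec:ODE}

Fix $\ell\in\N_0$. For $n\in\N_0$ we write $k=\ell+2n$ and set
\begin{gather*}
F_n:=2n(2n+2\ell+5),\qquad B_n(\la):=(\la+k-3)(\la+k-2),\\
D_n(\la):=\la^2+(2k+3)\la+6(k-3)+\ell(\ell+5).
\end{gather*}
In Section \ref{Sec:Spec} the eigenvalue problem for $\mb L_0$ will be reduced to the
operator
\begin{equation}\label{Eq:T}
\begin{split}
\mc T_\ell(\la)y:=4z(1-z^2)y''
&+\big[4\ell+14-4(\la+3)z-(4\la+4\ell-6)z^2\big]y'\\
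&-\big[D_0(\la)+B_0(\la)z\big]y .
\end{split}
\end{equation}
It acts on monomials by
\begin{equation}\label{Eq:Mono}
\mc T_\ell(\la)z^n=F_nz^{n-1}-D_n(\la)z^n-B_n(\la)z^{n+1}.
\end{equation}
We call a smooth function $y$ on $(0,1)$ \emph{admissible} if
\begin{equation}\label{Eq:Adm}
\int_0^{1/2}z^{\ell+\frac52}|y(z)|^2\,dz+\int_{1/2}^1|y'''(z)|^2\,dz<\infty .
\end{equation}
In order to treat eigenfunctions and generalized eigenfunctions together, we allow a
matrix in place of $\la$.

\begin{proposition}\label{Prop:ODE}
Let $\La$ be a complex $m\times m$ matrix with all eigenvalues in $\Hb$, and let
$y:(0,1)\to\C^m$ be an admissible solution of $\mc T_\ell(\La)y=0$. If $\ell\ge2$, then
$y=0$. If $\ell\in\{0,1\}$, then $y(z)=y_0+y_1z$, where
\begin{equation}\label{Eq:Low}
\begin{aligned}
(\La-3)y_0&=2y_1, &\quad (\La-1)y_1&=0 &&\quad\text{for }\ell=0,\\
(\La-1)y_0&=3y_1, &\quad \La y_1&=0 &&\quad\text{for }\ell=1.
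\end{aligned}
\end{equation}
\end{proposition}

\subsection{Discussion of the approach}
By \eqref{Eq:Mono}, the coefficients of a power series solution $\sum y_nz^n$ satisfy
\begin{equation}\label{Eq:Rec}
F_{n+1}y_{n+1}=D_ny_n+B_{n-1}y_{n-1},\qquad n\ge0,
\end{equation}
where the last term is absent for $n=0$. An admissible solution is regular at $z=0$ and
$z=1$, so it can only be singular at $z=-1$. Unless the series terminates, its
coefficients therefore alternate in sign for large $n$. On the other hand, for real
$\la\ge0$ the coefficients of \eqref{Eq:Rec} are positive except for the first few, and
such a recurrence cannot turn two terms of equal sign into an alternating sequence. For
complex $\la$ we replace ``equal sign'' by the condition that $y_{n+1}\overline{y_n}$ lies
in a suitable sector. In the quasi-solution method the point $z=-1$ is first moved off the
unit circle. Here it is useful to leave it where it is.

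\subsection{Asymptotics of the coefficients}

\begin{lemma}\label{Le:Asymp}
Let $\la\in\Hb$, and let $y$ be a scalar admissible function such that $\mc T_\ell(\la)y$
is a polynomial. Then $y$ extends holomorphically to $\C\setminus(-\infty,-1]$. Either $y$
is a polynomial, or its Taylor coefficients at $0$ satisfy
$y_n=\kappa(-1)^nn^{-6}+O(n^{-7})$ with $\kappa\neq0$.
\end{lemma}

\begin{proof}
The finite singular points of \eqref{Eq:T} are $z=0,1,-1$. The Frobenius indices there are
$\{0,s\}$, with $s=-\ell-\frac52$, $s=2-\la$ and $s=5$, respectively. We apply Lemma
\ref{Le:Frob} at each point. If $y$ is not holomorphic at $0$, then
$|y(z)|\simeq z^{-\ell-5/2}$ as $z\to0^+$. If it is not holomorphic at $1$, then
$|y'''(z)|\simeq(1-z)^{-1-\Re\la}$ as $z\to1^-$, and this includes the logarithmic cases.
Both contradict \eqref{Eq:Adm}. So $y$ is holomorphic near $[0,1]$, and it continues to the
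slit plane, which contains no further singular point.

Near $z=-1$ we have $y=\phi(\zeta)+\kappa_0\zeta^5\eta(\zeta)\log\zeta$, where $\zeta=1+z$,
the functions $\phi,\eta$ are holomorphic, and $\eta(0)=1$. Let $P$ be the Taylor polynomial
of degree $7$ of $\zeta^5\eta(\zeta)$. The seventh derivative of
$y-\kappa_0P(1+z)\log(1+z)$ is bounded in the unit disc, so the Taylor coefficients of this
difference are $O(n^{-7})$. For $n>j$, the coefficient of $z^n$ in $(1+z)^j\log(1+z)$ is
$(-1)^{n-j-1}j!/[n(n-1)\cdots(n-j)]$. Hence
\[
y_n=5!\,\kappa_0(-1)^nn^{-6}+O(n^{-7}).
\]

It remains to consider $\kappa_0=0$. Then $y$ is entire, so
$M_n:=2^n\max\{|y_n|,|y_{n+1}|\}\to0$. For large $n$ the recurrence \eqref{Eq:Rec} holds.
Since $F_{n+1}/B_{n-1}\to1$ and $D_n/B_{n-1}\to0$, it gives $M_{n-1}\le M_n$ for large $n$.
Thus $M_n$ vanishes eventually, and $y$ is a polynomial.
\end{proof}

\subsection{An invariant family of sectors}
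We use one elementary inequality. Let $Q(\la)=\la^2+q_1\la+q_0$, and let $j,b\ge0$ satisfy
$q_1\ge j+b$ and $q_0\ge jb$. Then
\begin{equation}\label{Eq:Quad}
\Re\big[\,\overline{(\la+j)}\,Q(\la)\big]\ge b\,|\la+j|^2,
\qquad\text{and hence}\qquad |Q(\la)|\ge b\,|\la+j|,\qquad\la\in\Hb .
\end{equation}
Indeed, this is clear for $Q=(\la+j)(\la+b)$. The general $Q$ differs from this by a
combination of $1$ and $\la$ with nonnegative coefficients, and both $\overline{(\la+j)}$
and $\overline{(\la+j)}\la$ have nonnegative real part.

Let $n_0$ be the least $n\in\N_0$ with $\ell+2n\ge4$, and put $\mu_n:=\la+\ell+2n-4$. Then
\[
\mu_{n+1}=\mu_n+2,\qquad B_n=(\mu_n+1)(\mu_n+2),
\]
and $\mu_n\in\Hb$ whenever $\la\in\Hb$ and $n\ge n_0$.

\begin{lemma}\label{Le:Sector}
Let $\la\in\Hb$. Suppose that complex numbers $(y_n)_{n\ge n_0}$ satisfy \eqref{Eq:Rec} for
$n>n_0$, and that for some $R\in\C$ with $|R|\le6$,
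\begin{equation}\label{Eq:Start}
F_{n_0+1}\,y_{n_0+1}=(D_{n_0}+\mu_{n_0}R)\,y_{n_0}.
\end{equation}
Then $\Re(\overline{\mu_n}\,y_{n+1}\overline{y_n})\ge0$ for all $n\ge n_0$.
\end{lemma}

\begin{proof}
For $\mu\in\Hb$ consider the convex cone
\[
\Gamma(\mu):=\big\{w\in\C:\ \Re(\overline\mu\,w)\ge0
\ \text{ and }\ \Re\big((\overline\mu+1)w\big)\ge0\big\}.
\]
We claim that
\begin{equation}\label{Eq:Inv}
w\in\Gamma(\mu)\quad\Longrightarrow\quad(\mu+1)(\mu+2)\,\overline w\in\Gamma(\mu+2).
\end{equation}
To see this, multiply the identities
\begin{align*}
(\overline\mu+2)(\mu+1)(\mu+2)&=|\mu+2|^2\,(\mu+1),\\
(\overline\mu+3)(\mu+1)(\mu+2)&=|\mu+1|^2\,\mu+(4\Re\mu+6)\,(\mu+1)
\end{align*}
by $\overline w$ and take real parts.

Next let $n\ge n_0$ and $\nu\in\{\mu_n,\mu_n+1\}$. Then $\nu=\la+j$ with $0\le j\le k-3$,
so \eqref{Eq:Quad} applies to $Q=D_n$ with $b=6$. It gives
$\Re(\overline\nu D_n)\ge6|\nu|^2\ge|\nu|\,|\mu_nR|$. Hence both $D_n$ and $D_n+\mu_nR$
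belong to $\Gamma(\mu_n)$.

Now put $w_n:=y_{n+1}\overline{y_n}$. Multiplying \eqref{Eq:Start} by $\overline{y_{n_0}}$
shows that $w_{n_0}\in\Gamma(\mu_{n_0})$. For $n>n_0$, multiplying \eqref{Eq:Rec} by
$\overline{y_n}$ gives
\[
F_{n+1}w_n=D_n|y_n|^2+(\mu_{n-1}+1)(\mu_{n-1}+2)\,\overline{w_{n-1}} .
\]
By \eqref{Eq:Inv} and induction, $w_n\in\Gamma(\mu_n)$ for all $n\ge n_0$.
\end{proof}

For $\ell\ge4$ we have $n_0=0$, and \eqref{Eq:Rec} gives \eqref{Eq:Start} with $R=0$. For
$\ell\le3$ we compute $R$ from the first one or two steps of the recurrence.

\begin{lemma}\label{Le:Start}
Let $\ell\le3$. There is a rational function $R(\la)$, with $|R|\le6$ on $\Hb$, that has
the following property. If $\La$ is as in Proposition \ref{Prop:ODE} and vectors
$y_n\in\C^m$ satisfy \eqref{Eq:Rec}, then they satisfy \eqref{Eq:Start} and
\begin{equation}\label{Eq:R}
(\mu_{n_0}-1)\,y_{n_0-1}=R\,y_{n_0}.
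\end{equation}
Here all functions of $\la$ are evaluated at $\La$.
\end{lemma}

\begin{proof}
Since $B_{n_0-1}=\mu_{n_0}(\mu_{n_0}-1)$, Eq.~\eqref{Eq:Start} follows from \eqref{Eq:R}
and the case $n=n_0$ of \eqref{Eq:Rec}. We define $R$ by the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
\ell&n_0&\mu_{n_0}-1&R(\la)&(j,b)&\text{bound for }|R|\\ \hline
0&2&\la-1&36(\la+6)/(\la^2+14\la+64)&(6,8)&36/8\\
1&2&\la&44(\la+6)/(\la^2+15\la+78)&(6,9)&44/9\\
2&1&\la-1&22(\la-1)/(\la^2+7\la+8)&(1,6)&22/6\\
3&1&\la&26\la/(\la^2+9\la+24)&(0,9)&26/9
\end{array}
\]
The denominators are quadratics with positive coefficients, so they have no zeros in $\Hb$
and are invertible at $\La$. The bounds follow by applying \eqref{Eq:Quad} to them with the
listed $(j,b)$, using $|\la-1|\le|\la+1|$ for $\ell=2$.

For $\ell=2,3$ the denominator is $D_0$, and \eqref{Eq:R} follows from $F_1y_1=D_0y_0$. For
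$\ell=0,1$ the first two equations of \eqref{Eq:Rec} are
\begin{equation}\label{Eq:First}
\begin{aligned}
\ell=0:&& 14y_1&=(\La+6)(\La-3)y_0,& 36y_2&=(\La^2+7\La-6)y_1+(\La-2)(\La-3)y_0,\\
\ell=1:&& 18y_1&=(\La+6)(\La-1)y_0,& 44y_2&=(\La^2+9\La+6)y_1+(\La-2)(\La-1)y_0.
\end{aligned}
\end{equation}
In each row, multiply the second equation by $\La+6$ and use the first to eliminate $y_0$.
This gives \eqref{Eq:R}, because
\begin{align*}
(\la+6)(\la^2+7\la-6)+14(\la-2)&=(\la-1)(\la^2+14\la+64),\\
(\la+6)(\la^2+9\la+6)+18(\la-2)&=\la\,(\la^2+15\la+78).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Proposition \ref{Prop:ODE}}
We first show, by induction on $m$, that $y$ is a polynomial of degree less than $n_0$.
For $n_0=0$ this means $y=0$. After a change of basis, $\La$ is lower triangular. The last
basis vector $e_m$ is then an eigenvector, with eigenvalue $\la\in\Hb$ say.

If $m>1$, the first $m-1$ components of $y$ solve a system of the same type, so they are
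polynomials of degree less than $n_0$. In any case, the last component $y^m$ satisfies the
hypotheses of Lemma \ref{Le:Asymp}. In particular $y=\sum y_nz^n$ near $0$, and the vectors
$y_n$ satisfy \eqref{Eq:Rec}. They also satisfy \eqref{Eq:Start}, with $R=0$ for
$\ell\ge4$ and with $R$ from Lemma \ref{Le:Start} otherwise.

Eq.~\eqref{Eq:Start}, and Eq.~\eqref{Eq:Rec} for $n>n_0$, involve only the $y_n$ with
$n\ge n_0$. These vectors are multiples of $e_m$, so in these equations we may replace
$\La$ by $\la$. Lemma \ref{Le:Sector} now gives
\[
\Re\big(\overline{\mu_n}\,y^m_{n+1}\overline{y^m_n}\big)\ge0,\qquad n\ge n_0 .
\]
In the second alternative of Lemma \ref{Le:Asymp}, the left side would be
$-2|\kappa|^2n^{-11}+O(n^{-12})$, which is negative for large $n$. So $y^m$ is a
polynomial. If it had degree $n\ge n_0$, then \eqref{Eq:Rec} at $n+1$ would give
$(\mu_n+1)(\mu_n+2)=0$, which is impossible as $\mu_n\in\Hb$. This completes the induction,
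and it settles the case $\ell\ge4$.

For $\ell=2,3$ we get $D_0(\La)y_0=F_1y_1=0$. Since $D_0(\La)$ is invertible, $y=0$. For
$\ell=0,1$ we have $y_2=0$, so \eqref{Eq:R} gives $(\La-1)y_1=0$ and $\La y_1=0$,
respectively. Thus $14y_1=2(\La+6)y_1$ if $\ell=0$, and $18y_1=3(\La+6)y_1$ if $\ell=1$.
Cancelling $\La+6$ in the left equations of \eqref{Eq:First} yields \eqref{Eq:Low}.
\qed

\section{The unstable spectrum of $\mb L_0$}\label{Sec:Spec}

For a function $w$ on $\B^7$ write
$\mb e_\la[w]:=\big(h_1w,\,(\Theta+\la+1)(h_1w)\big)$. Note that $\mb e_3[1]=\mb h$.

\begin{proposition}\label{Prop:Spec}
The space $\mc U$ has dimension $16$. A basis is given by
\[
\mb h=\mb e_3[1],\qquad \mb g^{(0)}:=\mb e_1[1-|\xi|^2],\qquad
\mb g^{(j)}:=\mb e_1[\xi^j],\qquad \mb q^{(j)}:=\mb e_0[\xi^j(3-|\xi|^2)],
\]
where $j=1,\dots,7$. These are eigenfunctions of $\mb L_0$ with eigenvalues $3$, $1$, $1$
and $0$, respectively.
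\end{proposition}

\begin{proof}
Let $\mb u^1,\dots,\mb u^m$ be a basis of an $\mb L_0$-invariant subspace of $\mc U$, and
write $\mb L_0\mb u^i=\sum_j\La_{ij}\mb u^j$. The eigenvalues of $\La$ lie in $\Hb$. Let
$u_1$ and $u_2$ be the column vectors formed by the first and second components of the
$\mb u^i$. By Proposition \ref{Prop:Free},
\begin{equation}\label{Eq:Eig}
u_2=(\Theta+\La+1)u_1,\qquad(\Delta+V)u_1=(\Theta+\La+1)(\Theta+\La+2)u_1 .
\end{equation}
We substitute $u_1=h_1w$ and put $M:=\Theta+\La-3$. Since $\nabla h_1=-4\xi\jx^{-2}h_1$, we
have
\begin{align*}
h_1^{-1}\Delta(h_1w)&=\big[\Delta-8\jx^{-2}\Theta-4\jx^{-2}-24\jx^{-4}\big]w,\\
h_1^{-1}(\Theta+\La+1)(\Theta+\La+2)(h_1w)&=(M+4\jx^{-2})(M+1+4\jx^{-2})w\\
&=\big[M(M+1)+8\jx^{-2}M-4\jx^{-2}+24\jx^{-4}\big]w .
\end{align*}
The potential $V=48\jx^{-4}$ therefore cancels, and \eqref{Eq:Eig} becomes
\begin{equation}\label{Eq:w}
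\jx^2\big[\Delta-M(M+1)\big]w-8(\Theta+M)w=0 .
\end{equation}

Write $\xi=\rho\theta$ with $\theta\in\mathbb S^6$, and let $Y$ be a spherical harmonic of
degree $\ell$. Let $k=\ell+2n$. Since $k(k+5)-\ell(\ell+5)=F_n$, the operator in
\eqref{Eq:w} maps $\rho^kY$ to
\[
\Big(F_n\rho^{k-2}-\big[B_n-F_n+8(2k+\La-3)\big]\rho^k-B_n\rho^{k+2}\Big)Y ,
\]
and the square bracket equals $D_n$. By \eqref{Eq:Mono}, the operator thus acts on
functions $\rho^\ell y(\rho^2)Y$ by applying $\mc T_\ell(\La)$ to $y$. Consequently, the
function $y$ defined by
\[
\rho^\ell y(\rho^2)=\int_{\mathbb S^6}w(\rho\theta)\overline{Y(\theta)}\,d\theta
\]
solves $\mc T_\ell(\La)y=0$ on $(0,1)$ in the sense of distributions, and hence is smooth
there. It is admissible because $w\in H^3(\B^7)$. So Proposition \ref{Prop:ODE} applies.

In particular, the matrix $\La(\La-1)(\La-3)$ annihilates $y$ for every $Y$. It therefore
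annihilates $u_1$, and by \eqref{Eq:Eig} also $u_2$. As the $\mb u^i$ are linearly
independent, this matrix is zero. Taking the subspace to be $\mc U$, we see that
$\mb L_0|_{\mc U}$ is diagonalizable with eigenvalues in $\{0,1,3\}$.

Now take $m=1$ and $\La=\la$. Up to scalar multiples, the nonzero solutions of
\eqref{Eq:Low} are
\[
(\ell,\la,y)=(0,3,1),\quad(0,1,1-z),\quad(1,1,1),\quad(1,0,3-z).
\]
So every eigenfunction in $\mc U$ is a combination of the listed functions. Conversely,
\eqref{Eq:Mono} shows that $\mc T_\ell(\la)y=0$ in these four cases. The listed functions
are smooth, so they lie in $\mc D(\mb L)$ and are eigenfunctions. Their first components
are linearly independent.
\end{proof}

It follows that $\mb S_0(\tau)|_{\mc U}$ extends to a group, with
\begin{equation}\label{Eq:Back}
\|\mb S_0(\tau)\mb P\|\lesssim1,\qquad\tau\le0 .
\end{equation}
Moreover, $\mc U$ and $\ker\mb P=\{\mb f:\mb S_0(\tau)\mb f\to0\text{ as }\tau\to\infty\}$
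are invariant under complex conjugation. So $\mb P$ preserves real-valued functions, and
from now on $\mc H$ and $\mc U$ denote the real spaces.

\section{Nonlinear perturbation theory}\label{Sec:Nonlin}

\subsection{Function spaces and basic estimates}
With $\omega$ from Corollary \ref{Cor:Split}, let $\mc X$ be the Banach space of all
$\Phi\in C([0,\infty),\mc H)$ for which
\[
\|\Phi\|_{\mc X}:=\sup_{\tau\ge0}e^{\omega\tau}\|\Phi(\tau)\|<\infty .
\]
Throughout this section, $\delta\in(0,\frac14]$ is sufficiently small.

\begin{lemma}\label{Le:G}
The maps $\mb N$ and $\mb G_a$ are continuous polynomials on $\mc H$. If $|a|$, $|\tilde a|$,
$\|\Phi\|_{\mc X}$ and $\|\tilde\Phi\|_{\mc X}$ are at most $\delta$, then
\[
\|\mb G_a(\Phi)-\mb G_{\tilde a}(\tilde\Phi)\|_{\mc X}
\lesssim\delta\big(\|\Phi-\tilde\Phi\|_{\mc X}+|a-\tilde a|\big).
\]
\end{lemma}

\begin{proof}
For $|\beta|\le2$, the operator $\partial^\beta$ maps $H^3(\B^7)$ boundedly into
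$L^{14/(1+2|\beta|)}(\B^7)$. If $|\beta_1|+|\beta_2|+|\beta_3|\le2$, then
$\sum_i(1+2|\beta_i|)/14\le\frac12$. The Leibniz rule and H\"older's inequality therefore
give
\begin{equation}\label{Eq:Tri}
\|f_1f_2f_3\|_{H^2(\B^7)}\lesssim
\|f_1\|_{H^3(\B^7)}\|f_2\|_{H^3(\B^7)}\|f_3\|_{H^3(\B^7)} .
\end{equation}
This proves the first claim. We also have
$\|\psi_a^*-\psi_{\tilde a}^*\|_{H^3(\B^7)}\lesssim|a-\tilde a|$. So for
$\|\mb u\|,\|\tilde{\mb u}\|\le\delta$, \eqref{Eq:Tri} yields
\[
\|\mb G_a(\mb u)-\mb G_a(\tilde{\mb u})\|\lesssim\delta\|\mb u-\tilde{\mb u}\|,\qquad
\|\mb G_a(\tilde{\mb u})-\mb G_{\tilde a}(\tilde{\mb u})\|
\lesssim|a-\tilde a|\,\|\tilde{\mb u}\| .
\]
Now take $\mb u=\Phi(\tau)$ and $\tilde{\mb u}=\tilde\Phi(\tau)$, and multiply by
$e^{\omega\tau}$.
\end{proof}

\begin{lemma}\label{Le:U}
We have $\mb U(\mb v,p)=\mb Ap+\mb r(\mb v,p)$, where $\mb A:\R^{16}\to\mc U$ is a linear
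isomorphism and $\mb r(0,0)=0$. If $|p|$, $|\tilde p|$, $\|\mb v\|_{\mc Y}$ and
$\|\tilde{\mb v}\|_{\mc Y}$ are at most $\delta$, then
\[
\|\mb r(\mb v,p)-\mb r(\tilde{\mb v},\tilde p)\|
\lesssim\|\mb v-\tilde{\mb v}\|_{\mc Y}+\delta|p-\tilde p| .
\]
\end{lemma}

\begin{proof}
The map $p\mapsto\mb U(0,p)\in\mc H$ is smooth near $0$ and vanishes at $0$. Let $\mb A$ be
its derivative there. From
\[
(\Theta+1)\psi_0^*=4(1-|\xi|^2)h_1,\qquad\partial_j\psi_0^*=-8\xi^jh_1,\qquad
\partial_{a^j}\psi_a^*\big|_{a=0}=4\xi^j(3-|\xi|^2)h_1
\]
and $\partial_j(\Theta+1)=(\Theta+2)\partial_j$, we find
\[
\mb Ap=4(T-1)\mb g^{(0)}-8\sum_{j=1}^7x_0^j\,\mb g^{(j)}
-4\sum_{j=1}^7a^j\mb q^{(j)}+\alpha\mb h .
\]
By Proposition \ref{Prop:Spec}, $\mb A$ is an isomorphism onto $\mc U$. The remainder is
\[
\mb r(\mb v,p)=\mc R_{T,x_0}\mb v+\big[\mb U(0,p)-\mb Ap\big].
\]
The derivative of the bracket is $O(|p|)$. The first term is linear in $\mb v$. Since
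$\B^7_T(x_0)\subset\B^7_2$ and $\mb v$ has one derivative more than $\mc H$ requires, this
term and its first derivatives in $(T,x_0)$ are $O(\|\mb v\|_{\mc Y})$ in $\mc H$. The
estimate follows from the mean value inequality.
\end{proof}

\subsection{The integral equation}
The Duhamel form of Eq.~\eqref{Eq:Phi} is
\begin{equation}\label{Eq:Duh}
\Phi(\tau)=\mb S_0(\tau)(\mb Ap+\mb f)+\int_0^\tau\mb S_0(\tau-\sigma)\mb F(\sigma)\,d\sigma,
\end{equation}
with $\mb f=\mb r(\mb v,p)$ and $\mb F=\mb G_a(\Phi)$. We first regard $\mb f$ and $\mb F$
as given and choose $p$ so that $\Phi$ decays. Let $\mc Z:=\mc X\times\R^{16}$, with norm
$\|\Phi\|_{\mc X}+|p|$.

\begin{lemma}\label{Le:K}
There is a bounded linear map $\mb K:\mc H\times\mc X\to\mc Z$ such that
$(\Phi,p)=\mb K(\mb f,\mb F)$ satisfies \eqref{Eq:Duh}.
\end{lemma}

\begin{proof}
Set
\[
p:=-\mb A^{-1}\Big(\mb P\mb f+\int_0^\infty\mb S_0(-\sigma)\mb P\mb F(\sigma)\,d\sigma\Big),
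\]
and define $\Phi$ by \eqref{Eq:Duh}. Then
$\mb P\Phi(\tau)=-\int_\tau^\infty\mb S_0(\tau-\sigma)\mb P\mb F(\sigma)\,d\sigma$. By
\eqref{Eq:Back}, we have $|p|\lesssim\|\mb f\|+\|\mb F\|_{\mc X}$ and
$\|\mb P\Phi(\tau)\|\lesssim e^{-\omega\tau}\|\mb F\|_{\mc X}$. Since $(1-\mb P)\mb Ap=0$,
\eqref{Eq:Decay} gives
\[
\|(1-\mb P)\Phi(\tau)\|\lesssim e^{-2\omega\tau}\|\mb f\|
+\|\mb F\|_{\mc X}\int_0^\tau e^{-2\omega(\tau-\sigma)}e^{-\omega\sigma}\,d\sigma
\lesssim e^{-\omega\tau}\big(\|\mb f\|+\|\mb F\|_{\mc X}\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Th:Main}}
Let $\mc Z_\delta$ be the closed ball of radius $\delta$ about $0$ in $\mc Z$. For
$\|\mb v\|_{\mc Y}\le\delta$ and $Z=(\Phi,p)\in\mc Z_\delta$, with $p=(T-1,x_0,a,\alpha)$,
define
\[
\mb K_{\mb v}(Z):=\mb K\big(\mb r(\mb v,p),\,\mb G_a(\Phi)\big).
\]
Then $\mb K_0(0)=0$. By Lemmas \ref{Le:G}--\ref{Le:K} there is a $c\ge1$, independent of
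$\delta$, such that
\[
\|\mb K_{\mb v}(Z)-\mb K_{\tilde{\mb v}}(\tilde Z)\|_{\mc Z}
\le\tfrac c2\|\mb v-\tilde{\mb v}\|_{\mc Y}+\tfrac{c\delta}2\|Z-\tilde Z\|_{\mc Z}.
\]
Fix $\delta\le1/c$. If $\|\mb v\|_{\mc Y}\le\delta/c$, then $\mb K_{\mb v}$ maps
$\mc Z_\delta$ to itself and is a contraction with constant $\frac12$. By the same
inequality, its fixed point $Z_{\mb v}=(\Phi,p)$ satisfies
\[
\|Z_{\mb v}-Z_{\tilde{\mb v}}\|_{\mc Z}\le c\,\|\mb v-\tilde{\mb v}\|_{\mc Y}.
\]
So the parameters lie in the stated ranges and are Lipschitz functions of $\mb v$.

By Lemma \ref{Le:K}, $\Phi$ solves the Duhamel form of Eq.~\eqref{Eq:Phi}. Its initial value
$\mb U(\mb v,p)$ lies in $H^4\times H^3(\B^7)\subset\mc D(\mb L)$. By Theorem \ref{Th:Reg},
$\Phi$ is $C^1$, takes values in $\mc D(\mb L)$ and solves Eq.~\eqref{Eq:Phi}. Hence
$\Psi=\Psi_a^*+\Phi$ solves Eq.~\eqref{Eq:Sim} and defines a solution $u$ in
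$\mc C_{T,x_0}$ with data \eqref{Eq:Data}. Every solution of Eq.~\eqref{Eq:Sim} satisfies
\[
\Psi(\tau)=\mb S(\tau)\Psi(0)+\int_0^\tau\mb S(\tau-\sigma)\mb N(\Psi(\sigma))\,d\sigma,
\]
and $\mb N$ is Lipschitz on bounded sets. Uniqueness thus follows from Gronwall's
inequality, even among continuous solutions of this integral equation.

By scaling, the left side of \eqref{Eq:Conv} equals
\[
\|\Phi(\tau)\|_{\dot H^k\times\dot H^{k-1}(\B^7)}\le\|\Phi(\tau)\|
\le\delta e^{-\omega\tau}=\delta\,T^{-\omega}(T-t)^\omega .
\]
In particular,
$(T-t)^{1/2}\|u(t,\cdot)\|_{\dot H^3(\B^7_{T-t}(x_0))}\to\|\psi_a^*\|_{\dot H^3(\B^7)}>0$
as $t\to T$. Likewise, convergence of the first component of $\Psi(\tau)$ to $\psi_a^*$ in
$L^2(\B^7)$ gives $\|u(t,\cdot)\|_{L^\infty(\B^7_{T-t}(x_0))}\gtrsim(T-t)^{-1}$ for $t$
near $T$. So $u$ blows up at $(T,x_0)$.
\qed

\appendix
\section{Relevant results}\label{App}

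\subsection{Two theorems on semigroups}
Let $A$ generate a strongly continuous semigroup $e^{\tau A}$ on a Hilbert space $X$. The
first result is a special case of the theory of quasi-compact semigroups.

\begin{theorem}[{\cite[Theorem V.3.7 and Proposition V.3.9]{EN}}]\label{Th:QC}
Let $X$ be complex, let $\|e^{\tau A}\|\to0$ as $\tau\to\infty$, and let $K$ be a compact
operator on $X$. Then $A+K$ generates a strongly continuous semigroup, and its spectrum in
$\Hb$ consists of finitely many eigenvalues of finite algebraic multiplicity. If $P$ is the
sum of the associated spectral projections, then
$\|e^{\tau(A+K)}(1-P)\|\lesssim e^{-\varepsilon\tau}$ for some $\varepsilon>0$ and all
$\tau\ge0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 6.1.5]{Pazy}}]\label{Th:Reg}
Let $G:X\to X$ be continuously differentiable and Lipschitz on bounded sets, and let
$x\in\mc D(A)$. If $\Phi\in C([0,\infty),X)$ satisfies
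$\Phi(\tau)=e^{\tau A}x+\int_0^\tau e^{(\tau-\sigma)A}G(\Phi(\sigma))\,d\sigma$, then
$\Phi\in C^1([0,\infty),X)$, $\Phi$ takes values in $\mc D(A)$, and $\Phi'=A\Phi+G(\Phi)$.
\end{theorem}

\subsection{The method of Frobenius}
We need this classical result with a source term, and include the short reduction to the
homogeneous case.

\begin{lemma}\label{Le:Frob}
Let $b_0,b_1,g$ be holomorphic near $\zeta=0$, and put $s:=1-b_1(0)$. Every solution of
$\mc Ly:=\zeta y''+b_1y'+b_0y=g$ on a small interval $(0,\varepsilon)$ has the form
$y=\phi+\kappa\chi$, where $\kappa\in\C$ and
\[
\chi=\begin{cases}
\zeta^s\eta&\text{if }s\notin\mathbb Z,\\
\zeta^s\eta\log\zeta&\text{if }s\in\N_0,\\
\zeta^s\eta+\tilde\eta\log\zeta&\text{if }-s\in\N .
\end{cases}
\]
Here $\phi,\eta,\tilde\eta$ are holomorphic near $0$, and $\eta(0)=1$.
\end{lemma}

\begin{proof}
For $g=0$ this is the theorem of Fuchs and Frobenius \cite[Section 4.2]{Tes}. For
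$s\in\N_0$, that theorem also gives $\mc L(\zeta^s\eta)=0$. It remains to find one
particular solution of the stated form. Since
$\mc L\zeta^j=j(j-s)\zeta^{j-1}+O(\zeta^j)$, for $s\notin\N$ the coefficients of a power
series solution can be determined successively. The series converges by the same majorant
estimate as for $g=0$. For $s\in\N$, the only obstruction is the equation for the
coefficient of $\zeta^{s-1}$. In this case $\mc L\chi=s\zeta^{s-1}+O(\zeta^s)$ is
holomorphic, so the obstruction disappears when $g$ is replaced by $g-\kappa\mc L\chi$ for
a suitable $\kappa$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Biz} P.~Bizo\'n, \emph{An unusual eigenvalue problem}, Acta Phys. Polon. B
\textbf{36} (2005), 5--15.

\bibitem{CDG} O.~Costin, R.~Donninger and I.~Glogi\'c, \emph{Mode stability of
self-similar wave maps in higher dimensions}, Comm. Math. Phys. \textbf{351} (2017),
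959--972.

\bibitem{CDGH} O.~Costin, R.~Donninger, I.~Glogi\'c and M.~Huang, \emph{On the stability
of self-similar solutions to nonlinear wave equations}, Comm. Math. Phys. \textbf{343}
(2016), 299--310.

\bibitem{CGS} E.~Csobo, I.~Glogi\'c and B.~Sch\"orkhuber, \emph{On blowup for the
supercritical quadratic wave equation}, Anal. PDE \textbf{17} (2024); arXiv:2109.11931.

\bibitem{Don17} R.~Donninger, \emph{Strichartz estimates in similarity coordinates and
stable blowup for the critical wave equation}, Duke Math. J. \textbf{166} (2017),
1627--1683.

\bibitem{Don24} R.~Donninger, \emph{Spectral theory and self-similar blowup in wave
equations}, Bull. Amer. Math. Soc. \textbf{61} (2024); arXiv:2310.12016.

\bibitem{DM1} R.~Donninger and F.~Moscatelli, \emph{Blowup stability of wave maps without
symmetry}, arXiv:2601.19516.

\bibitem{DM2} R.~Donninger and F.~Moscatelli, \emph{Mode stability of self-similar wave
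maps without symmetry in higher dimensions}, arXiv:2601.19515.

\bibitem{DS} R.~Donninger and B.~Sch\"orkhuber, \emph{On blowup in supercritical wave
equations}, Comm. Math. Phys. \textbf{346} (2016), 907--943.

\bibitem{EN} K.-J.~Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution
Equations}, Graduate Texts in Mathematics 194, Springer, 2000.

\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge
University Press, 2009.

\bibitem{Glo22} I.~Glogi\'c, \emph{Stable blowup for the supercritical hyperbolic
Yang--Mills equations}, Adv. Math. \textbf{408} (2022), 108633.

\bibitem{Glo25} I.~Glogi\'c, \emph{Globally stable blowup profile for supercritical wave
maps in all dimensions}, Calc. Var. Partial Differential Equations \textbf{64} (2025).

\bibitem{GS} I.~Glogi\'c and B.~Sch\"orkhuber, \emph{Co-dimension one stable blowup for the
supercritical cubic wave equation}, Adv. Math. \textbf{390} (2021), 107930;
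arXiv:1810.07681.

\bibitem{Liu} J.~Liu, \emph{A note on the stability of self-similar blow-up solutions for
superconformal semilinear wave equations}, arXiv:2504.05911.

\bibitem{Ost} M.~Ostermann, \emph{Stable blowup for focusing semilinear wave equations in
all dimensions}, Trans. Amer. Math. Soc. \textbf{377} (2024); arXiv:2304.08187.

\bibitem{Pazy} A.~Pazy, \emph{Semigroups of Linear Operators and Applications to Partial
Differential Equations}, Applied Mathematical Sciences 44, Springer, 1983.

\bibitem{Tes} G.~Teschl, \emph{Ordinary Differential Equations and Dynamical Systems},
Graduate Studies in Mathematics 140, American Mathematical Society, 2012.

\bibitem{VV} E.~B.~Van Vleck, \emph{On the convergence of continued fractions with complex
elements}, Trans. Amer. Math. Soc. \textbf{2} (1901), 215--233.

\end{thebibliography}

\end{document}
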